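# An exact solvability test for non-local absorption problems with boundary measures in arbitrary bounded open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biočić, Vondraček and Wagner gave a sufficient condition for solving $\phi(-\Delta)u+F(u)=0$ in a bounded open set with a prescribed boundary measure. We replace it by a necessary and sufficient condition, namely the finiteness of an integral built from the data and from expected exit times. The result holds for every bounded open set, for signed data, and for every continuous nondecreasing $F$ with $F(0)=0$. No convexity or growth condition is needed. We deduce a formula for the reduced measure, the sharp exponent below which all data are solvable in all bounded open sets, and a Wolff potential criterion in $C^{1,1}$ sets.

## 1. Introduction

### 1.1 Setting

We work in the setting of [BVW]. Let $d\ge2$ and $L=-\phi(-\Delta)$, where $\phi$ is a complete Bernstein function satisfying
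$$a_1(t/s)^{\delta_1}\le \phi(t)/\phi(s)\le a_2(t/s)^{\delta_2}\quad(t\ge s\ge1),\qquad 0<\delta_1\le\delta_2<1 .$$
The associated subordinate Brownian motion $X$ is assumed transient, which is automatic for $d\geq 3$. Its Lévy density is $j(|x|)$. We put $\Phi(r)=1/\phi(r^{-2})$.

Let $D$ be any nonempty bounded open set. Denote by $G$, $P$, $M$ its Green, Poisson and Martin kernels, and by $\partial_MD$ its set of accessible boundary points. Let $\tau_U$ be the exit time of $X$ from $U$, and let $g(x)=G1(x)=\mathbb E_x\tau_D$.

The data are a signed measure $\lambda$ on $D^c$ with $P|\lambda|<\infty$ and a finite signed measure $\mu$ on $\partial_MD$. We study
$$-Lu+F(x,u)=0\ \text{ in }D,\qquad u=\lambda\ \text{ in }D^c,\qquad W_Du=\mu\ \text{ on }\partial D, \tag{1}$$
where $W_D$ is the boundary trace of [BJK, B]. A *solution* is a weak dual solution in the sense of [BVW]. Equivalently, $u$ and $G|F(\cdot,u)|$ lie in $L^1(D)$ and
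$$u+GF(\cdot,u)=P\lambda+M\mu\quad\text{a.e. in }D.$$

The function $F$ is Borel in $x$ and continuous in $t$. Let $\Lambda_\pm:[0,\infty)\to[0,\infty)$ be nondecreasing. Let $\rho:D\to[0,\infty)$ be such that $G(\rho1_K)$ is finite and continuous for each compact $K\subset D$. We consider the following conditions, for $x\in D$, $t\ge0$ and some $c>0$:
$$\textbf{(A)}\quad 0\le \pm F(x,\pm t)\le\rho(x)\Lambda_\pm(t),\qquad\qquad \textbf{(B)}\quad \pm F(x,\pm t)\ge c\,\rho(x)\Lambda_\pm(t).$$
Every continuous nondecreasing $F=F(t)$ with $F(0)=0$ satisfies both, with $\rho\equiv1$. We do not assume that $F$ itself is monotone.

### 1.2 Previous results

Extending work of Abatangelo [A] and Bogdan–Jarohs–Kania [BJK], Theorem 3.10 of [BVW] solves (1) for $\lambda,\mu\ge0$. It assumes (A), $G\rho\in C_0(D)$ and, if $\mu\neq0$, that $g\rho\Lambda_+(P\lambda+M\mu)\in L^1(D)$. The best further results known to me are the following.

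* Klimsiak and Rozkosz [KR, Theorem 5] treat monotone $F$ and signed data, and also allow interior data. They require only the sufficient condition
$$G|F(\cdot,M\mu)|<\infty. \tag{2}$$
* Bogdan and Hansen [BH] treat monotone $F$ and positive harmonic data $h$ in general balayage spaces. They prove that a solution exists if and only if, for every $\theta<1$, *there exists* an $h$-thin set $E$ with $G(1_{E^c}F(\cdot,\theta h))<\infty$. In their proof of necessity, $E$ is built from the unknown solution.
* For $(-\Delta)^s$ with $s>1/2$ in $C^2$ domains, Nguyen and Véron [NV] solve the problem for all $\mu$ in the subcritical range. For powers this range is $p<(d+s)/(d-s)$.

For the Laplacian, capacitary characterizations are known for powers in smooth domains (Le Gall, Dynkin–Kuznetsov, Marcus–Véron; see [MV]). Ancona and Marcus [AM] extended them to a class of nonlinearities in Lipschitz domains. For non-local operators I know of no explicit characterization in the supercritical range, even for powers in a ball.

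### 1.3 New results

For $y\in D$, $r>0$ and $z\in\partial_M D$ put
$$T_r(y)=\mathbb E_y\tau_{D\cap B(y,r)},\qquad T(y,z)=T_{|y-z|}(y).$$
For a finite nonzero measure $\nu\ge0$ on $\partial_MD$, a nondecreasing $\Lambda$ and $\theta>0$, define
$$J_\theta\nu(z)=\int_D\min\left\{1,\ \rho(y)\,T(y,z)\,\frac{\Lambda(\theta M\nu(y))}{M\nu(y)}\right\}T(y,z)\,j(|y-z|)\,dy .$$
We say that $\nu$ *passes the test for* $\Lambda$ if, for every $\theta\in(0,1)$, we have $J_\theta\nu<\infty$ $\nu$-a.e. The zero measure passes by convention.

**Theorem 1.** *Let $D$ be any bounded open set.*

*(a) Assume (A) with $\rho\equiv1$. If $\mu^\pm$ pass the test for $\Lambda_\pm$, then (1) has a continuous solution for every $\lambda$.*

*(b) Assume (B), with any $\rho$. If (1) has a solution for some $\lambda$, then $\mu^\pm$ pass the test for $\Lambda_\pm$.*

*Thus, under (A) and (B) with $\rho\equiv1$, the test is necessary and sufficient for solvability.*

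Unlike the criterion of [BH], the test involves no auxiliary set. For general weights we prove the following.

**Theorem 2.** *Assume (A). Suppose $\mu^\pm$ are increasing limits of measures $\nu_n^\pm\ge0$ with $g\rho\Lambda_\pm(M\nu_n^\pm)\in L^1(D)$. Then for every $\lambda$, problem (1) has a continuous solution, which is nonnegative if $\lambda,\mu\ge0$. The solution is unique if $F$ is nondecreasing in $t$.*

This contains [BVW, Theorem 3.10]: take $F(x,t)=-f(x,t^+)$ and $\nu_n^+=\mu$.

Call $\mu$ *good* if (1) is solvable. In the three corollaries below, this does not depend on $\lambda$.

**Corollary 3.** *Assume (A) and (B) with $\rho\equiv1$. Let $\mu\ge0$, $\Lambda=\Lambda_+$, and*
$$\theta^*(z)=\sup\{\theta\in(0,1):J_\theta\mu(z)<\infty\},\qquad\sup\emptyset=0.$$
*For Borel $0\le\chi\le1$, the measure $\chi\mu$ is good if and only if $\chi\le\theta^*$ $\mu$-a.e.*

So $\theta^*\mu$ is the largest good measure below $\mu$, that is, the reduced measure in the sense of [BMP].

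**Corollary 4.** *Let $L=-(-\Delta)^s$ and $F(t)=|t|^{p-1}t$ with $p>0$. Problem (1) is solvable for all data in all bounded open sets if and only if $p\le1+2s/d$.*

For the last result let $V=\Phi^{1/2}$ and $\delta(x)=\operatorname{dist}(x,\partial D)$. Let $\omega>0$ satisfy, on bounded ranges,
$$\omega(t)\asymp\omega(t')\ \text{ for }t\le t'\le2t,\qquad \int_0^r\omega V\,dt\lesssim r\,\omega(r)V(r).$$
For example, $\omega\equiv1$ is allowed.

**Corollary 5.** *Let $D$ be $C^{1,1}$. Assume (A) and (B) with $\rho=\omega(\delta)$, and let $\Lambda=\Lambda_+$ be such that $\Lambda(t)/t$ is nondecreasing. Then $\mu\ge0$ is good if and only if*
$$\int_0^1\frac{\omega(r)V(r)\,r^{d-1}}{\mu(B(z,r))}\,\Lambda\!\left(\frac{V(r)\,\mu(B(z,r))}{r^d}\right)dr<\infty\quad\text{for }\mu\text{-a.e. }z. \tag{3}$$

For powers, (3) is a Bessel capacity condition; see §7.4.

## 2. Preliminaries

Functions on $D$ are extended by zero. We write $\|\cdot\|$ for the norm of $L^1(D)$ and $L^1_g=L^1(D,g\,dx)$. By symmetry, $\|G\varphi\|=\int g\varphi$ for $\varphi\ge0$. All radii lie in a fixed bounded range. Unless stated otherwise, constants in §§2–6 depend only on $d$, $\phi$, $D$ and the base point $x_0$ of $M$.

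For open $U$ let $\tau_U=\inf\{t\ge0:X_t\notin U\}$, and put
$$H_Uv(x)=\mathbb E_xv(X_{\tau_U}),\qquad G_U\varphi(x)=\mathbb E_x\int_0^{\tau_U}\varphi(X_t)\,dt.$$
For $U\subset D$ we have $G\varphi=G_U\varphi+H_UG\varphi$. Fix open sets $D_k\Subset D$ with $D_k\uparrow D$. Then $G_{D_k}\varphi\uparrow G\varphi$ for $\varphi\geq 0$.

We use the following known facts. For (F1) and (F2) see [BVW, §2].

**(F1)** We have $j(r)\asymp r^{-d}/\Phi(r)$, and the Green function of $\mathbb R^d$ is comparable to $\Phi(|x|)|x|^{-d}$. Both are radially decreasing. Hence $\int_{|y|\ge r}j(|y|)\,dy\lesssim1/\Phi(r)$, and $G_U1\lesssim\Phi(r)$ if $U$ lies in a ball of radius $r$.

**(F2)** If $U\subset D$ is open and $y\in D\setminus\overline U$, then $H_UG(\cdot,y)=G(\cdot,y)$. Also $M(x,z)=\lim_{y\to z}G(x,y)/G(x_0,y)$. The nonnegative functions that are harmonic in $D$ and vanish off $D$ are exactly the $M\nu$, with $\nu\ge0$ a unique finite measure on $\partial_MD$. Harmonic functions are continuous. The functions $M\nu$ and $P\lambda^\pm$ are continuous and integrable on $D$. Moreover, $P\lambda^\pm=G\varphi_\pm$ with $\varphi_\pm(y)=\int j(|y-z|)\lambda^\pm(dz)$. If $\varphi\geq0$ and $G\varphi\not\equiv\infty$, then $\varphi\in L^1_g$.

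**(F3)** (Uniform boundary Harnack principle.) Put
$$\operatorname{Tail}(u;\xi,r)=\int_{|y-\xi|\ge r}u(y)\,j(|y-\xi|)\,dy.$$
Let $U\subset B(\xi,r)$ be open. Let $u\ge0$ satisfy $u=H_Uu$ and vanish on $B(\xi,r)\setminus U$. Then
$$u(x)\asymp\mathbb E_x\tau_U\,\operatorname{Tail}(u;\xi,r/2),\qquad x\in U\cap B(\xi,r/2),$$
with constants independent of $U$, $u$, $\xi$ and $r$.

This principle originates in [BKK] and [KSV1]. Under our hypotheses it is [B, Lemma 3.4(a)]. Indeed, $X$ does not exit a ball through its boundary, so $u$ is a Poisson integral in $U$. The restriction $r<1$ in [B] is removed by a dilation.

**(F4)** "Excessive" refers to $X$ killed on leaving $D$; see [BG]. For $\varphi,\nu\ge0$, the functions $G\varphi$, $M\nu$ and $1_D$ are excessive. So are sums and minima of excessive functions. If $v$ is excessive, then $H_Uv\le v$, and $H_Uv$ decreases as $U$ increases. The killed semigroup is strong Feller and has a density. Hence excessive functions are lower semicontinuous, and an a.e. inequality between them holds everywhere. For open $E\subset D$ with hitting time $\sigma_E$, the function
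$$R_Ev(x)=\mathbb E_x[v(X_{\sigma_E});\sigma_E<\tau_D]$$
is the smallest excessive function that majorizes $v$ on $E$.

For excessive $v\in L^1(D)$ define
$$m(v)=\lim_{k\to\infty}\|H_{D_k}v\|.$$
This functional is additive and monotone. For $0\le\varphi\in L^1_g$ and nonnegative measures $\nu$ and $\nu_1\perp\nu_2$,
$$m(G\varphi)=0,\qquad m(M\nu)=\|M\nu\|,\qquad m(M\nu_1\wedge M\nu_2)=0. \tag{4}$$
The first two identities are immediate. For the third, $\lim_kH_{D_k}(M\nu_1\wedge M\nu_2)$ is harmonic by dominated convergence, so it equals some $M\sigma$. Uniqueness in (F2) gives $\sigma\le\nu_1$ and $\sigma\le\nu_2$. Thus $\sigma=0$.

We also need a form of Kato's inequality.

**Lemma 6.** *Let $v_1,v_2\in L^1(D)$ be excessive, let $\varphi\in L^1_g$, and put $w=v_1-v_2+G\varphi$. Then $w^+\le v_1+G(1_{\{w>0\}}\varphi)$ a.e.*

*Proof.* The killed semigroup $S_t$ is symmetric and $S_tg\le g$. So it is a strongly continuous contraction semigroup on both $L^1(D)$ and $L^1_g$. Let $A_t=(I-S_t)/t$ and $\bar S_t=t^{-1}\int_0^tS_r\,dr$, so that $A_tG=GA_t=\bar S_t$. Since $A_tv_i\ge0$,
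$$A_t(w^+)\le1_{\{w>0\}}A_tw\le A_tv_1+1_{\{w>0\}}\bar S_t\varphi .$$
Applying $G$ gives $\bar S_t(w^+)\le\bar S_tv_1+G(1_{\{w>0\}}\bar S_t\varphi)$. Let $t\to0$ in $L^1(D)$. ∎

## 3. Kernel estimates in arbitrary open sets

Deriving kernel estimates from the boundary Harnack principle is a standard idea (see, e.g., [H]). We need them in terms of $T$. For $\xi\in\overline D$ let
$$N(\xi,r)=1+\operatorname{Tail}(g;\xi,r).$$

**Lemma 7.** *Let $x,y\in D$ and $z\in\partial_MD$.*

*(a) $T_r(x)\asymp g(x)/N(x,r)$. Also $N(\xi,r)\asymp N(\xi',r')$ whenever $r\asymp r'\gtrsim|\xi-\xi'|$.*

*(b) If $0\le\chi\le1$ and $\int\chi\le r^d$, then $G\chi\lesssim T_r$.*

*(c) $g(x)M(x,z)\asymp T(x,z)^2j(|x-z|)$.*

*(d) If $|x-y|\ge|x-z|/2$, then $G(x,y)\lesssim M(x,z)g(y)$.*

*(e) If $|x-y|\le|y-z|/2$, then $\dfrac{M(x,z)}{M(y,z)}\asymp\dfrac{T(x,z)}{T(y,z)}\asymp\dfrac{g(x)}{g(y)}$.*

*Proof.* (a) Let $U=D\cap B(\xi,2r)$ and write $g=G_U1+H_Ug$. By (F1), $\operatorname{Tail}(G_U1;\xi,r)\lesssim1$. Applying (F3) to $H_Ug$ therefore gives
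$$g(x)\asymp N(\xi,r)\,G_U1(x)\lesssim N(\xi,r)\Phi(r),\qquad x\in D\cap B(\xi,r). \tag{5}$$
Integrating (5) against $j(|x-\xi|)$ over $r/2\le|x-\xi|<r$ shows that $N(\xi,r/2)\lesssim N(\xi,r)$. If $|\xi-\xi'|\le r$, then $N(\xi',2r)\lesssim N(\xi,r)$, because $j$ is doubling on bounded ranges. Since $N$ is monotone in $r$, the second assertion follows. The first then follows from (5) with $\xi=x$.

(b) Let $B=B(x,r)$ and $U=D\cap B$. By (F3) applied to $H_U1_{B^c}$, we have $\mathbb P_x(X_{\tau_U}\notin B)\lesssim T_r(x)/\Phi(r)$. So for any $0\le\chi\le1$,
$$G\chi(x)=G_U\chi(x)+H_UG\chi(x)\lesssim T_r(x)\Big(1+\frac{\sup G\chi}{\Phi(r)}\Big).$$
If $\int\chi\le r^d$, splitting the Green integral at distance $r$ and using (F1) gives $\sup G\chi\lesssim\Phi(r)$. This proves (b). Taking $\chi=1_{B(x,r')}$ instead gives
$$T_{r'}(x)\lesssim T_r(x)\,\Phi(r')/\Phi(r),\qquad r'\ge r. \tag{6}$$

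(c) Let $r=|x-y|$. By (F3),
$$G(x,y)\asymp T_{r/2}(x)\operatorname{Tail}(G(\cdot,y);x,r/4).$$
Integrating over $B(y,r/2)$ only, we see that the tail is at least $j(2r)T_{r/2}(y)$. It is at most $Cj(r)T_r(y)$, by (b) applied to a small multiple of $j(|\cdot-x|)1_{B(x,r/4)^c}/j(r)$. Using (a), we obtain
$$G(x,y)\asymp g(y)\,\kappa(x,|x-y|),\qquad\text{where }\ \kappa(x,r)=T_r(x)^2j(r)/g(x).$$
Since $\kappa(x_0,|x_0-z|)\asymp1$, letting $y\to z$ gives $M(x,z)\asymp\kappa(x,|x-z|)$.

(d) Let $r'\ge r$. By (6), (F1) and $2\delta_2<d$,
$$\frac{\kappa(x,r')}{\kappa(x,r)}\lesssim\frac{\Phi(r')}{\Phi(r)}\Big(\frac r{r'}\Big)^d\lesssim1.$$
Also $\kappa(x,r/2)\asymp\kappa(x,r)$ by (a). This gives (d).

(e) This follows from (a) and (c). ∎

The next lemma is the key to sufficiency. It says that $X$ spends a fixed fraction of its local expected lifetime in a suitable superlevel set. The proof applies (F3) to that superlevel set.

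**Lemma 8.** *Let $y\in D$ and $h_1=M\nu_1$, where $\nu_1\ge0$ is nonzero and carried by $\{z:|z-y|\ge r\}$. Let $v$ be excessive and continuous on $D$, with $v(y)\le(1-\varepsilon)h_1(y)$ for some $\varepsilon>0$. Then*
$$U=\{x\in D\cap B(y,r/2):h_1(x)>v(x)\}\quad\text{satisfies}\quad \mathbb E_y\tau_U\gtrsim\varepsilon\,T_r(y).$$

*Proof.* Let $B=B(y,r/2)$. By Lemma 7(e), $h_1\le C'g$ on $D\cap B$ for some finite $C'$. Let $O\subset D\cap B$ be open. On $O$ we have
$$h_1=H_{O\cap D_k}h_1\le H_Oh_1+C'H_{D_k}g.$$
The last term tends to zero as $k\to\infty$. Together with (F4), this gives $h_1=H_Oh_1$.

Let $u=H_U(h_11_{B^c})$, so that $u\le h_1$. Since $h_1-v\le0$ on $B\setminus U$,
$$\varepsilon h_1(y)\le(h_1-v)(y)\le H_U(h_1-v)(y)\le u(y).$$
Now apply (F3) to $u$ in $U$ and to $h_1$ in $D\cap B$:
$$u(y)\lesssim\mathbb E_y\tau_U\operatorname{Tail}(h_1;y,r/4),\qquad h_1(y)\asymp T_{r/2}(y)\operatorname{Tail}(h_1;y,r/4).$$
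The lemma follows, since $T_{r/2}(y)\asymp T_r(y)$. ∎

## 4. An existence principle

Say that $(\nu,\Lambda)$, with $h=M\nu$, satisfies **(S)** if for all $\theta\in(0,1)$ and $\eta>0$ there is an excessive $v\in L^1(D)$ such that
$$m(v)<\eta\qquad\text{and}\qquad\int_{\{v<h\}}g\rho\,\Lambda(\theta h)\,dx<\infty .$$
This is a variant of the condition in [BH], from which we borrow the factor $\theta<1$. We show that it suffices also for non-monotone $F$ and signed data.

**Proposition 9.** *Assume (A), and let $(\mu^\pm,\Lambda_\pm)$ satisfy (S). Then (1) has a continuous solution with $u^\pm\le P\lambda^\pm+M\mu^\pm$.*

*Proof.* Write $p_\pm=P\lambda^\pm$ and $h_\pm=M\mu^\pm$.

*Step 1: truncation.* Let $F_n=(-n)\vee F\wedge n$. The map $w\mapsto P\lambda+M\mu-GF_n(\cdot,w)$ is continuous on $L^1(D)$. Its range is relatively compact, because $G$ turns weak\* convergence in $L^\infty(D)$ into bounded pointwise convergence. Schauder's theorem gives
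$$u_n=P\lambda+M\mu-Gb_n,\qquad b_n=F_n(\cdot,u_n).$$
By (A), $1_{\{u_n>0\}}b_n=b_n^+$ and $1_{\{u_n<0\}}b_n=-b_n^-$. Lemma 6 applied to $\pm u_n$ yields
$$u_n^\pm+Gb_n^\pm\le p_\pm+h_\pm. \tag{7}$$
In particular, $|b_n|\le C_k\rho$ a.e. on $D_k$, uniformly in $n$.

*Step 2: no loss of mass at the boundary.* Fix $\theta,\eta$ and take $v$ from (S) for $\mu^+$. Put $\varphi=1_{\{v<h_+\}}\rho\Lambda_+(\theta h_+)\in L^1_g$, and consider
$$w=\theta h_+-v-G\varphi-p_--h_--u_n=G(b_n-\varphi)-\big[v+p_++(1-\theta)h_+\big].$$
On $\{w>0\}$ we have $u_n<\theta h_+-v$. If $u_n\le0$ there, then $b_n\le0$. If $u_n>0$, then $v<h_+$ and $u_n<\theta h_+$. In both cases $b_n\le\varphi$. Lemma 6 therefore gives $w\le0$, and so
$$u_n^+\ge\theta h_+-h_+\wedge(v+G\varphi+p_-+h_-).$$
Inserting this in (7), we get
$$Gb_n^+\le(1-\theta)h_++v+G\varphi+p_++p_-+h_+\wedge h_-.$$
The right side is excessive and independent of $n$. By (4),
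$$\limsup_{k\to\infty}\sup_n\|H_{D_k}Gb_n^+\|\le(1-\theta)\|h_+\|+\eta.$$
Let $\theta\to1$ and $\eta\to0$, and argue symmetrically for $b_n^-$. We obtain
$$\lim_{k\to\infty}\sup_n\|Gb_n-G_{D_k}b_n\|=0. \tag{8}$$

*Step 3: passage to the limit.* Along a subsequence, $b_n/\rho$ (with $0/0=0$) converges weak\* in every $L^\infty(D_k)$. Then $G_{D_k}b_n$ converges pointwise, and in $L^1(D)$ by domination. By (8), $u_n$ converges in $L^1(D)$ to some $u$. Passing to a further subsequence, we may assume convergence a.e.

Hence $b_n\to b=F(\cdot,u)$ a.e. By Fatou's lemma, (7) holds for $u$ and $b$, so $b\in L^1_g$. Dominated convergence and (8) give $Gb_n\to Gb$ in $L^1(D)$. Thus $u$ is a solution.

Finally, we check continuity. The functions $G(1_{D_k}b^\pm)$ and $G(C_k\rho1_{\overline{D_k}}-1_{D_k}b^\pm)$ are lower semicontinuous and have a continuous sum, so they are continuous. The functions $G(1_{D\setminus D_k}b^\pm)$ are harmonic in $D_k$, hence continuous there. So $u$ has a continuous version. ∎

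**Proof of Theorem 2.** Let $\nu_n\uparrow\nu$, $h=M\nu$ and $v_n=M(\nu-\nu_n)/(1-\theta)$. Then $m(v_n)\to0$, and $\theta h<M\nu_n$ on $\{v_n<h\}$. So (S) holds and Proposition 9 applies. Uniqueness follows by applying Lemma 6 to the difference of two solutions. ∎

## 5. Necessity

Call $E\subset D$ *negligible at $z$* if $\int_ET(y,z)j(|y-z|)\,dy<\infty$. The next lemma combines the Fatou–Naïm–Doob theorem with a Beurling–Dahlberg type test for minimal thinness. Compare [KSV2] for $\kappa$-fat sets.

**Lemma 10.** *Let $h=M\nu$ with $\nu\ge0$. Let $v$ be excessive with $m(v\wedge h)=0$, and let $\varepsilon\in(0,1)$. Then $E=\{v>\varepsilon h\}$ is negligible at $\nu$-a.e. $z$.*

*Proof.* The set $E$ is open and $R_Eh\le(v\wedge h)/\varepsilon$, so $m(R_Eh)=0$. Write $M_z=M(\cdot,z)$. Fubini's theorem gives
$$\|H_{D_k}R_Eh\|=\int\|H_{D_k}R_EM_z\|\,\nu(dz).$$
Hence $m(R_EM_z)=0$ for $\nu$-a.e. $z$. Fix such a $z$, and suppose $E$ is not negligible at $z$.

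The function $T(y,z)j(|y-z|)$ is bounded on each $D_k$. So for each $k$ there is a Borel set $A\subset E\setminus D_k$ with $\int_AT(y,z)j(|y-z|)\,dy=1$. Let
$$q=G\big(1_AM_z/T(\cdot,z)\big).$$
By Lemma 7(c), $\|q\|\asymp1$. Split the integral defining $q(x)$ at $B=B(x,|x-z|/2)$. Use Lemma 7(d) outside $B$, and Lemma 7(e) and (b) inside. This gives
$$q(x)\lesssim M_z(x)\|q\|+\frac{M_z(x)}{T(x,z)}\,G1_B(x)\lesssim M_z(x).$$
Thus $q\le CR_EM_z$ on $A$, with $C$ independent of $k$. By Lemma 6 and (F4), this inequality holds on all of $D$.

Since $A\cap D_k=\emptyset$, we have $H_{D_k}q=q$. Therefore $\|H_{D_k}R_EM_z\|\ge\|q\|/C\gtrsim1$ for all $k$. This contradicts $m(R_EM_z)=0$. ∎

**Proof of Theorem 1(b).** By symmetry it suffices to treat $\nu=\mu^+\ne0$. Let $u$ be a solution, and put
$$h=M\nu,\qquad v=P\lambda^-+M\mu^-+G|F(\cdot,u)|.$$
Then $u\ge h-v$ a.e., and $m(v\wedge h)=0$ by (4).

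Fix $\theta\in(0,1)$ and let $E=\{v>(1-\theta)h\}$. By Lemma 10, the part of $J_\theta\nu(z)$ coming from $E$ is finite for $\nu$-a.e. $z$. Off $E$ we have $u\ge\theta h$ a.e. By Lemma 7(c) and (B), the $\nu$-integral of the remaining part is at most a constant times
$$\int\!\!\int_{D\setminus E}gM_z\,\rho\,\frac{\Lambda_+(\theta h)}{h}\,dy\,\nu(dz)=\int_{D\setminus E}g\rho\,\Lambda_+(\theta h)\,dy\le\frac1c\int_Dg\,|F(\cdot,u)|\,dy<\infty .\qquad∎$$

## 6. Sufficiency

**Proof of Theorem 1(a).** Let $\rho\equiv1$, let $\nu\neq0$ pass the test for $\Lambda$, and put $h=M\nu$. By Proposition 9 it suffices to verify (S).

Fix $0<\theta<\theta'<1$. Put $\gamma=\theta/\theta'$ and $\varepsilon=(1-\gamma)/7$. For $n\in\mathbb N$ let $K=\{z:J_{\theta'}\nu(z)\le n\}$, and define
$$\ell(x,z)=M(x,z)\min\Big\{\frac1{T(x,z)},\frac{\Lambda(\theta'h(x))}{h(x)}\Big\},\qquad \varphi(x)=\int_K\ell(x,z)\,\nu(dz).$$
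By Lemma 7(c), $\int g(x)\ell(x,z)\,dx\asymp J_{\theta'}\nu(z)$. Hence $\varphi\in L^1_g$.

**Claim.** *If $y\in D$ and $M(1_{K^c}\nu)(y)<\varepsilon h(y)$, then*
$$\Lambda(\theta h(y))\le\varphi(y)/\varepsilon\qquad\text{or}\qquad h(y)\le C\varepsilon^{-2}G\varphi(y).$$

Assume the claim and set $v=\varepsilon^{-1}M(1_{K^c}\nu)+C\varepsilon^{-2}G\varphi$. On $\{v<h\}$ we then have $\Lambda(\theta h)\le\varphi/\varepsilon\in L^1_g$. Also $m(v)=\varepsilon^{-1}\|M(1_{K^c}\nu)\|$, which tends to $0$ as $n\to\infty$ because $\nu$ passes the test. This is (S).

*Proof of the claim.* Consider the probability measure $\pi(dz)=M(y,z)\nu(dz)/h(y)$. By assumption, $\pi(K^c)<\varepsilon$. For $i=1,2$, let $r_i$ be the smallest $r$ with $\pi(K\cap\overline B(y,r))\ge i\varepsilon$. Put
$$Z=\{z\in K:r_1\le|z-y|\le r_2\}.$$
The open balls satisfy $\pi(K\cap B(y,r_i))\le i\varepsilon$. Therefore
$$\pi(Z)\ge\varepsilon,\qquad\pi(B(y,r_2))\le3\varepsilon. \tag{9}$$
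Let $a=\Lambda(\theta h(y))/h(y)$.

*Case 1: $aT_{r_1}(y)\le1$.* Then $\ell(y,z)\ge aM(y,z)$ whenever $|z-y|\le r_1$. Hence $\varphi(y)\ge\varepsilon ah(y)$, which is the first alternative.

*Case 2: $aT_{r_1}(y)>1$.* Let $h_2=M(1_{B(y,r_2)}\nu)$ and $h_1=h-h_2$. By (9),
$$h_1(y)-h_2(y)-\gamma h(y)\ge(1-6\varepsilon-\gamma)h(y)=\varepsilon h(y)\ge\varepsilon h_1(y).$$
Fix $z\in Z$ and let $r=|z-y|\in[r_1,r_2]$. Apply Lemma 8 with the excessive function $h_2+\gamma h(y)1_D$. It shows that
$$U=\{x\in D\cap B(y,r/2):h_1(x)>h_2(x)+\gamma h(y)\}$$
satisfies $\mathbb E_y\tau_U\gtrsim\varepsilon T_r(y)$.

For $x\in U$, the definition of $U$ and Lemma 7(e) give
$$\theta'h(x)\ge\theta h(y),\qquad h(x)\le2h_1(x)\lesssim h(y)\frac{g(x)}{g(y)} .$$
Using Lemma 7(e) again, and then $aT_r(y)\geq aT_{r_1}(y)>1$, we get
$$\ell(x,z)\gtrsim M(y,z)\min\Big\{\frac1{T_r(y)},\,a\Big\}=\frac{M(y,z)}{T_r(y)},\qquad x\in U.$$
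Since $G1_U(y)\ge\mathbb E_y\tau_U$, it follows that
$$\int_DG(y,x)\,\ell(x,z)\,dx\gtrsim\varepsilon M(y,z).$$
Integrating over $z\in Z$ with respect to $\nu$ and using (9) gives $G\varphi(y)\gtrsim\varepsilon^2h(y)$. This is the second alternative. ∎

## 7. Consequences

### 7.1 Proof of Corollary 3

Let $\nu=\chi\mu$; we may assume $\nu\ne0$. For each rational $c>0$, apply Lemma 10 with $\varepsilon=1/2$ to the two functions $M((\chi-c)^\pm\mu)$, in both orders. This is allowed by (4).

We find that for $\nu$-a.e. $z$ and all rationals $0<c_1<\chi(z)<c_2$,
$$c_1M\mu<M\nu<c_2M\mu\quad\text{outside a set negligible at }z.$$
Consequently, for such $z$,
$$J_{\theta c_2}\mu(z)<\infty\ \Longrightarrow\ J_\theta\nu(z)<\infty\ \Longrightarrow\ J_{\theta c_1}\mu(z)<\infty .$$
So $J_\theta\nu(z)<\infty$ for all $\theta<1$ if and only if $\chi(z)\le\theta^*(z)$. Now apply Theorem 1. ∎

### 7.2 Proof of Corollary 4

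Fix $z\in\partial_MD$. Write $r=|y-z|$, $N(r)=N(z,r)$ and $T=T(y,z)$. By Lemma 7,
$$T\asymp g(y)/N(r),\qquad T\lesssim r^{2s},\qquad M(y,z)\asymp Tj(r)/N(r)\lesssim r^{-d}/N(r).$$
Let $p_0=1+2s/d$. Since $-N'(r)=j(r)\int_{|y-z|=r}g$ a.e., we obtain
$$\int_Dg\,M(y,z)^{p_0}\,dy\lesssim\int_D\frac{T^2j(r)}{r^{2s}N(r)^{p_0-1}}\,dy\lesssim\int_D\frac{g(y)j(r)}{N(r)^{p_0}}\,dy\le\int_1^\infty\frac{dt}{t^{p_0}},$$
uniformly in $z$. By Minkowski's and Hölder's inequalities, $g(M\mu^\pm)^p\in L^1(D)$ for all $p\le p_0$. Theorem 2 gives a solution.

Now let $p>p_0$. Let $D$ be the intersection of $B(0,1/2)$ with an open circular cone with vertex $0$ and solid angle $\beta$. This set is Lipschitz, so $z=0$ is accessible. The constant in (5) depends here only on $d$ and $s$. Hence $-N'(r)\le C_0\beta N(r)/r$ with $C_0=C_0(d,s)$, and so $N(r)\le r^{-C_0\beta}$ for $r\le1$.

Choose $\beta$ so small that $(d-C_0\beta)(p-1)\ge2s$. On a narrower cone near $0$ we have $T\asymp r^{2s}$. Therefore $Tj(r)\asymp r^{-d}$ and $TM(y,0)^{p-1}\gtrsim1$ there. Thus $J_{1/2}\delta_0(0)=\infty$, and the Dirac mass $\delta_0$ is not good. ∎

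### 7.3 Proof of Corollary 5

In a $C^{1,1}$ set, $g\asymp V(\delta)$ and $M(x,z)\asymp V(\delta(x))|x-z|^{-d}$; see [BVW, §4]. By Lemma 7(c), $T(y,z)\asymp V(\delta(y))V(|y-z|)$.

Let $\psi(t)=\Lambda(t)/t$ with $\psi(0)=0$, and define
$$e_c(z,r)=\omega(r)\Phi(r)\,\psi\Big(c\,\frac{V(r)\mu(B(z,r))}{r^d}\Big),\qquad I_c\mu(z)=\int_0^1e_c(z,r)\frac{dr}r .$$
The integral in (3) is $I_1\mu(z)$.

*Step 1: there is $c_1>0$, independent of $\mu$, such that every good $\mu$ has $I_{c_1}\mu<\infty$ $\mu$-a.e.*

For small $r$, a fixed fraction of the sphere $|y-z|=r$ consists of points $y\in D$ with $\delta(y)\ge r/2$. At such points $T(y,z)\asymp\Phi(r)$ and $M\mu(y)\gtrsim V(r)r^{-d}\mu(B(z,r))$. So Theorem 1(b) with $\theta=1/2$ gives, for a fixed $c_0>0$,
$$\int_0^1\min\{1,e_{c_0}(z,r)\}\frac{dr}r<\infty\quad\mu\text{-a.e.}$$
For a suitable smaller $c_1$ we have $e_{c_1}(z,r)\lesssim\inf_{r\le t\le2r}e_{c_0}(z,t)$. Hence $e_{c_1}(z,r)\to0$ as $r\to0$, and $I_{c_1}\mu(z)<\infty$.

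*Step 2: dyadic energies.* We discretize as in the proof of Wolff's inequality [AH, §4.5]. Let $\mathcal Q_k$ be the family of half-open dyadic cubes of side $r_k=2^{-k}$ that meet $\partial D$. For a finite $\nu\ge0$ on $\partial D$ and $Q\in\mathcal Q_k$, put $a_Q=V(r_k)r_k^{-d}\nu(Q)$. Define
$$\mathcal E_c(\nu)=\sum_{k\ge0}\omega(r_k)\Phi(r_k)\sum_{Q\in\mathcal Q_k}\nu(Q)\,\psi(ca_Q).$$

We claim that $\mathcal E_{2c}(\nu)\lesssim\mathcal E_c(\nu)$. A cube $Q\in\mathcal Q_k$ contains at most $C2^{n(d-1)}$ cubes $Q'\in\mathcal Q_{k+n}$. Those with $\nu(Q')\ge\nu(Q)/(2C2^{n(d-1)})$ carry at least half of $\nu(Q)$. They satisfy $a_{Q'}\gtrsim2^{n(1-\delta_2)}a_Q$. Since $\delta_2<1$, we can fix $n$ so that $a_{Q'}\ge2a_Q$ for all these cubes. Then
$$\nu(Q)\psi(2ca_Q)\le2\sum_{Q'\in\mathcal Q_{k+n},\,Q'\subset Q}\nu(Q')\psi(ca_{Q'}),$$
and summing proves the claim. So finiteness of $\mathcal E_c(\nu)$ does not depend on $c$.

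*Step 3: if $\mathcal E_c(\nu)<\infty$, then $g\rho\Lambda(AM\nu)\in L^1(D)$ for every $A>0$.*

The estimate of $M$ gives
$$M\nu(x)\lesssim\nu(\partial D)+\sum_{k\geq0:\,r_k>\delta(x)}\frac{V(\delta(x))}{V(r_k)}\,\max\{a_Q:Q\in\mathcal Q_k,\ x\in3Q\}.$$
The coefficients $V(\delta(x))/V(r_k)$ have a uniformly bounded sum. Since $\Lambda$ is nondecreasing,
$$\Lambda(AM\nu)\le\Lambda\big(CA\,\nu(\partial D)\big)+\sum_Q\Lambda(CAa_Q)1_{3Q}.$$
The assumptions on $\omega$ give $g\rho\in L^1(D)$ and $\int_{D\cap 3Q}g\rho\lesssim r_k^d\,\omega(r_k)V(r_k)$ for $Q\in\mathcal Q_k$. So the integral of the last sum against $g\rho$ is bounded by a multiple of $\mathcal E_{CA}(\nu)$. This is finite by Step 2.

*Step 4: conclusion.* Suppose $I_c\mu<\infty$ $\mu$-a.e. for some $c$. Let $\nu_n$ be the restriction of $\mu$ to $\{I_c\mu\le n\}$. If $z\in Q\in\mathcal Q_k$, then $Q\subset B(z,r)$ for $r\in[d\,r_k,2d\,r_k]$. Integrating $I_c\mu$ against $\nu_n$ therefore shows that $\mathcal E_{c'}(\nu_n)<\infty$ for some $c'>0$.

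By Step 3 and Theorem 2, $A\mu$ is good for every $A>0$. By Step 1, $I_{c_1A}\mu<\infty$ $\mu$-a.e. for every $A$. Hence the following are equivalent:

* $\mu$ is good;
* $I_c\mu<\infty$ $\mu$-a.e. for some $c>0$;
* $I_c\mu<\infty$ $\mu$-a.e. for every $c>0$.

Taking $c=1$ proves the corollary. ∎

### 7.4 The fractional Laplacian with power absorption

Let $D$ be $C^{1,1}$, $L=-(-\Delta)^s$ and $F(t)=|t|^{p-1}t$ with $p>1$. Put
$$p'=\frac p{p-1},\qquad\alpha=\frac{1+s}p-(1-s).$$
For $\mu\ge0$, condition (3) becomes
$$\int_0^1\Big(\frac{\mu(B(z,r))}{r^{\,d-1-\alpha p'}}\Big)^{p-1}\frac{dr}r<\infty\quad\mu\text{-a.e.} \tag{10}$$
By Theorem 1, a signed $\mu$ is good exactly when both $\mu^\pm$ satisfy (10). There are three ranges.

1. **If $p<\frac{d+s}{d-s}$, every $\mu$ is good.** Here $\alpha p'>d-1$, so (10) always holds. This is the known subcritical case.

2. **If $\frac{d+s}{d-s}\le p<\frac{1+s}{1-s}$, then $\mu$ is good if and only if $|\mu|$ vanishes on sets of zero Bessel capacity $C_{\alpha,p'}$.** The capacity is that of $\mathbb R^{d-1}$, transported by local charts. Indeed, the integral in (10) is the Wolff potential of this capacity. The Wolff potential of a finite measure is finite outside a set of zero capacity. Conversely, by Wolff's inequality, the restriction of a measure to a set where its Wolff potential is bounded charges no set of zero capacity. See [AH, §§4.5, 6.3].

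3. **If $p\ge\frac{1+s}{1-s}$, only $\mu=0$ is good.** Here $\alpha\le0$, while $\liminf_{r\to0}r^{1-d}\mu^\pm(B(z,r))>0$ for $\mu^\pm$-a.e. $z$.

In range 2, every $L^1(\partial D)$ density is good, but not every one satisfies (2). Otherwise the positive operator $M:L^1(\partial D)\to L^p(g\,dx)$ would be bounded. Fatou's lemma would then give (2) for Dirac masses, which are not good. So the sufficient conditions of [BVW] and [KR] are not necessary, even in a ball.

Range 3 removes the assumption, made in [BVW, Remark 5.2], that the solution has pointwise weighted boundary limits. It also shows that Theorem B in the arXiv version of [NV], stated for $L^1$ data and arbitrary monotone nonlinearities, needs a growth restriction.
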